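\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\def\ga{\gamma}
\def\si{\sigma}
\def\de{\delta}
\def\R{{\mathbb R}}
\def\VV{{\mathbf V}}
\def\EE{{\mathbf E}}
\def\XX{{\mathbf X}}
\def\EN{{\mathcal E}}
\def\HN{{\mathcal H}}
\def\A{{\mathcal A}}
\def\NN{{\mathcal N}}
\def\DD{{\mathcal D}}
\def\QQ{{\mathcal Q}}
\def\oo{{\mathrm o}}
\def\te{{\mathrm t}}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Nonconvex Eikonal equations on networks]{Global results for nonconvex Eikonal Hamilton--Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

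\begin{document}

\begin{abstract}
We study Eikonal Hamilton--Jacobi equations on a finite network, assuming only that the Hamiltonians are continuous and coercive. The theory of Siconolfi and Sorrentino, and its later extensions, require quasiconvexity. We construct an Aubry set, prove a comparison principle on it, determine which traces extend to critical solutions, and recover every solution from its trace by a max--min Hopf--Lax formula. Supercritical Dirichlet problems are uniquely solvable outside a countable set of levels, and any countable set can occur. The main tool is a {\it two-point Hamiltonian}, which turns the viscosity conditions on an arc into inequalities between pairs of values of the derivative.
\end{abstract}

\maketitle

\section{Introduction}

An Eikonal equation on a network $\Gamma$ consists of an equation $H_\ga(s,u')=a$ on each arc $\ga$, together with a coupling condition at the vertices. Siconolfi and Sorrentino \cite{SS} proved that global solutions exist at exactly one level $c$, that they are determined by their values on an Aubry set, and that they are given by a Hopf--Lax formula. They assume the $H_\ga$ continuous, coercive and strictly quasiconvex, with a further condition on $\min_pH_\ga$. Pozza \cite{P} removed the last condition.

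In this article we remove quasiconvexity as well. This takes away the usual tools. Subsolutions can no longer be recognized by an almost everywhere inequality, and they are not stable under minima or convex combinations. The usual definition of the Aubry set no longer gives a uniqueness set.

Our starting point is an explicit function $G$ of {\it two} points of the phase plane of an arc. A Lipschitz function $u$ is a viscosity solution on the arc if and only if
\[G\big((s,u'(s)),(t,u'(t))\big)=a\]
for all differentiability points $s<t$. Since $G$ is monotone in each momentum, it can take over the role of the convex sublevels. From it we obtain a discrete problem on the underlying graph and a kernel $S_c$. We then construct an Aubry set $\A$, and show that restriction to $\A$ is a bijection from the critical solutions onto an explicit class of traces $g$, with inverse
\[u(x)=\max_\mu\ \min_{y\in\A}\big(g(y)+S_c(y,\mu)\big).\]
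When $x$ is inside an arc, $\mu$ ranges over an interval of momenta at $x$. In the strictly quasiconvex case the kernel does not depend on this momentum, and we recover the Aubry set and the formula of \cite{SS,P}.

The changes with respect to the Main Theorem of \cite{SS} are forced. We show by examples that no formula with a minimum alone can hold, that a second admissibility condition on traces is needed, that $C^1$ subsolutions need not exist, and that supercritical uniqueness can fail on any countable set of levels.

The definition of $\A$ involves the critical solutions, and we do not give a test for membership in terms of the Hamiltonians alone. We do prove that $\A$ lies in an explicit closed set, on which the same bijection holds. For $C^1$ Hamiltonians, each point of this set lies on a cycle of zero length or carries a momentum with $H_\ga=c$ and $\partial_pH_\ga=0$. The results are collected in Section \ref{summary}.

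\subsection{Previous related literature}
The closest works are \cite{SS} and \cite{P}, which adapt the weak KAM theory of Fathi and Siconolfi \cite{FS} to networks. We take from \cite{SS} the notion of solution and the idea of passing to an abstract graph. Comparison on the Aubry set was proved in \cite{P} for strictly quasiconvex Hamiltonians. Wang \cite{W} has treated infinite locally finite networks, keeping the structural assumptions of \cite{SS}. We consider finite networks only.

Without convexity, the {\it discounted} equation was solved by Lions and Souganidis \cite{LS} on a junction and by Pozza and Siconolfi \cite{PS} on networks. The mere existence of a critical value also follows from \cite{PS} by the usual vanishing discount argument. Our contribution is the description of the solutions.

For nonconvex equations in $\R^n$, inf--sup formulae of game type were given by Siconolfi \cite{Si} and by Marigonda and Siconolfi \cite{MS}. Gomes, Mitake and Tran \cite{GMT} showed that the usual Aubry set can be empty on the circle, already for a quasiconvex Hamiltonian with a flat part. Arguments on the order of slopes in one dimension, like Lemma \ref{barrier} below, appear in the work of Armstrong, Tran and Yu \cite{ATY}.

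When $H_\ga$ does not depend on $s$, the function $G$ is the classical Godunov flux. Its role in boundary conditions for nonconvex Hamilton--Jacobi equations was shown by Forcadel, Imbert and Monneau \cite{FIM}. They compose it with a boundary function by the same crossing rule that appears in Proposition \ref{Gprop} iii).

\section{Preliminaries on Graph Theory}

Let $\XX=(\VV,\EE)$ be a finite connected graph, possibly with loops and multiple edges. Each edge $e$ has an origin $\oo(e)$, a terminal vertex $\te(e)$ and a reversed edge $-e\neq e$. A {\it path} is a finite sequence of concatenated edges. A {\it cycle} is a nonempty path ending where it starts, and it is {\it simple} if its edges have distinct terminal vertices. There are finitely many simple cycles, and every cycle decomposes into simple ones.

For $g:\VV\to\R$ we set $dg(e)=g(\te(e))-g(\oo(e))$. A weight $\omega:\EE\to\R$ is extended to paths by summation.

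\begin{Lemma}\label{graph}
Assume $\omega\geq0$ on simple cycles. Then the minimum $S_\omega(y,x)$ of $\omega$ over the paths from $y$ to $x$, the empty one included, exists. It satisfies the triangle inequality and vanishes for $x=y$. If $y$ lies on a cycle of zero weight, then $g=S_\omega(y,\cdot)$ satisfies
\[g(x)=\min_{\te(e)=x}\big(g(\oo(e))+\omega(e)\big)\qquad\hbox{for all }x\in\VV.\]
\end{Lemma}
\begin{proof}
Removing a cycle from a path does not increase its weight, which gives the first assertions. In the last formula, $\leq$ follows from the triangle inequality. Equality is attained at the last edge of a nonempty optimal path from $y$ to $x$. For $x=y$ the given cycle is such a path.
\end{proof}

\section{Setting}

\subsection{Embedded networks}
A network is a connected set $\Gamma=\bigcup_{\ga\in\EN}\ga([0,1])\subset\R^N$, where $\EN$ is a finite family of regular simple curves, possibly closed, called {\it arcs}. With $\ga$, the family contains the inverse arc $(-\ga)(s)=\ga(1-s)$. Apart from such pairs, arcs meet only at common endpoints. The endpoints form the set $\VV$ of {\it vertices}. We regard the arcs also as the edges of a graph $\XX$, with $\oo(\ga)=\ga(0)$ and $\te(\ga)=\ga(1)$.

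\subsection{Hamiltonians on networks}
We are given functions $H_\ga:[0,1]\times\R\to\R$ with $H_{-\ga}(s,p)=H_\ga(1-s,-p)$. Our only assumptions are:
\begin{itemize}
\item[{\bf (H$\ga$1)}] $H_\ga$ is continuous;
\item[{\bf (H$\ga$2)}] $H_\ga(s,p)\to+\infty$ as $|p|\to\infty$, uniformly in $s$.
\end{itemize}
For comparison with earlier work we recall the strict quasiconvexity required in \cite{SS,P,W}, which we do {\it not} assume:
\begin{itemize}
\item[{\bf (H$\ga$3)}] each set $\{p\mid H_\ga(s,p)\leq a\}$ is convex, with interior $\{p\mid H_\ga(s,p)<a\}$.
\end{itemize}

\subsection{The Eikonal Hamilton--Jacobi equation on networks}
We write
\begin{equation}\label{HJ}\tag{$\HN Ja$}
\HN(x,Du)=a
\end{equation}
for the family of equations $H_\ga(s,(u\circ\ga)')=a$ in $(0,1)$, understood in the viscosity sense. Once an arc is fixed, we write $u'$ for $(u\circ\ga)'$.

A $C^1$ function $\varphi$ is a {\it constrained subtangent} to $w\in C([0,1])$ at $1$ if $w-\varphi$ vanishes at $1$ and is nonnegative near $1$. We say that $w$ satisfies the {\it state constraint} at $1$ if $H_\ga(1,\varphi'(1))\geq a$ for all such $\varphi$. The state constraint at $0$ is defined through the inverse arc.

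\begin{Definition}
Let $u$ be continuous in an open set $U\subset\Gamma$.
\begin{itemize}
\item[i)] It is a {\it subsolution} in $U$ if each $u\circ\ga$ is a subsolution in $(0,1)\cap\ga^{-1}(U)$. It is {\it strict} in $U$ if this holds at some level $b<a$.
\item[ii)] It is a {\it supersolution at} $\ga(s)$, $0<s<1$, if $u\circ\ga$ passes the supersolution test at $s$. It is a supersolution at a vertex $x$ if $u\circ\ga$ satisfies the state constraint at $1$ for at least one arc with $\ga(1)=x$.
\item[iii)] It is a {\it solution} in $U$ if it is a subsolution in $U$ and a supersolution at every point of $U$.
\end{itemize}
When $U$ is not mentioned, $U=\Gamma$.
\end{Definition}

These are the notions of \cite{SS,P}. The following standard facts need no convexity; see Appendix \ref{proofs}.

\begin{Lemma}\label{basic}\hfill
\begin{itemize}
\item[i)] The subsolutions at a given level are equiLipschitz, on $\Gamma$ or on any subarc. A supremum of subsolutions, if finite, is a subsolution. On an interval, an infimum of equiLipschitz supersolutions, if finite, is a supersolution. Both notions are stable under uniform convergence of functions, Hamiltonians and levels.
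\item[ii)] If $v$ is a supersolution at $x$, so is any continuous $w\leq v$ with $w(x)=v(x)$. At a vertex the same arc can be used.
\item[iii)] Let $u$ be a subsolution which is not a supersolution at $x$. For any neighborhood $U$ of $x$ and $\de>0$, there is a subsolution $\tilde u$ with $u\leq\tilde u\leq u+\de$, $\tilde u(x)>u(x)$, and $\tilde u=u$ outside $U$.
\item[iv)] If subsolutions exist, the largest subsolution below a given supersolution is a solution. This holds on $\Gamma$ and on a single open arc.
\end{itemize}
\end{Lemma}

\section{Strategy of the proof}

In Section \ref{local} we work on one arc.
\begin{itemize}
\item[-] We define $G$ and use it to characterize subsolutions, supersolutions and the state constraint (Theorem \ref{twopoint}).
\item[-] We find the extremal solutions through a point of the phase plane (Proposition \ref{extremal}). They give two weights $\rho_a(\ga)\leq\si_a(\ga)$.
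\end{itemize}

In Section \ref{global} we characterize the traces of solutions on $\VV$ in terms of these weights, and deduce the existence of the critical value.

In Section \ref{back} we return to the network.
\begin{itemize}
\item[-] We prove the max--min formula for maximal subsolutions (Theorem \ref{HL}).
\item[-] We define the Aubry set, prove comparison, locate the set and classify the critical solutions (Theorems \ref{comparison}, \ref{location} and \ref{classify}).
\item[-] We treat strict subsolutions and supercritical levels, and give the examples.
\end{itemize}

\section{Local part: the two-point Hamiltonian on an arc}\label{local}

We fix an arc $\ga$ and write $H=H_\ga$. In this section the endpoints $0$ and $1$ are treated as distinct, even if $\ga$ is closed.

\subsection{The two-point Hamiltonian}
Let $z=(s,p)$ and $z'=(t,q)$, with $0\leq s<t\leq1$, $p\in[-\infty,+\infty)$ and $q\in(-\infty,+\infty]$. Choose nodes $s=t_0<\dots<t_n=t$ and real heights $p_1,\dots,p_n$, and put $p_0=p$, $p_{n+1}=q$. The corresponding {\it staircase} from $z$ to $z'$ is the union of the segments
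\[[t_{i-1},t_i]\times\{p_i\}\quad(1\leq i\leq n),\qquad \{t_i\}\times[p_{i+1},p_i]\quad(0\leq i\leq n).\]
A vertical segment is empty when $p_{i+1}>p_i$. Thus downward jumps belong to the staircase and upward jumps do not. The {\it cost} of a staircase is the maximum of $H$ on it.

\begin{Definition}
$G(z,z')$ is the infimum of the costs of the staircases from $z$ to $z'$.
\end{Definition}

For the inverse arc, $G$ becomes $G((1-t,-q),(1-s,-p))$. Every statement below therefore has a mirror version, which we use freely. We set
\[z_0=(0,-\infty),\qquad z_1=(1,+\infty),\qquad a_\ga=G(z_0,z_1).\]

\begin{Proposition}\label{Gprop}\hfill
\begin{itemize}
\item[i)] $G$ is continuous, nondecreasing in $p$ and nonincreasing in $q$. It tends to $+\infty$ as $p\to+\infty$ or $q\to-\infty$, uniformly in the other variables.
\item[ii)] Let $H_*(r)$ and $H^*(r)$ be the minimum and maximum of $H(\cdot,r)$ on $[s,t]$. Then
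\begin{align*}
\max_{[q,p]}H_*&\leq G(z,z')\leq\max_{[q,p]}H^*\qquad\hbox{if }q\leq p,\\
\min_{[p,q]}H_*&\leq G(z,z')\leq\min_{[p,q]}H^*\qquad\hbox{if }p\leq q.
\end{align*}
\item[iii)] For $m=(\tau,r)$ with $s<\tau<t$ and $r\in\R$,
\begin{equation}\label{star}
\min\{G(z,m),G(m,z')\}\leq G(z,z')\leq\max\{G(z,m),G(m,z')\}.
\end{equation}
For each $\tau\in(s,t)$ there is $r$ such that $G(z,m)=G(m,z')=G(z,z')$.
\end{itemize}
\end{Proposition}

The proof is in Appendix \ref{proofs}. The main result of this section is:

\begin{Theorem}\label{twopoint}
Let $u$ be Lipschitz in an open interval $J\subset(0,1)$. Let $D$ be its set of differentiability points, and write $z(s)=(s,u'(s))$ for $s\in D$.
\begin{itemize}
\item[i)] If $u$ is a subsolution of $H=a$, then $G(z(s),z(t))\leq a$ for all $s<t$ in $D$. Conversely, $u$ is a subsolution if this holds for all $s<t$ in a subset of $D$ of full measure. The same is true for supersolutions, with $\geq$ in place of $\leq$.
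\item[ii)] Let $J=(s_0,1)$. A subsolution satisfies $G(z(s),z_1)\leq a$ on $D$. For a supersolution, the state constraint at $1$ implies $G(z(s),z_1)\geq a$ on $D$, and it holds if this inequality is true almost everywhere.
\end{itemize}
\end{Theorem}
\begin{proof}
Take $L$ larger than the Lipschitz constant of $u$, with $H>a$ for $|p|\geq L$. Let $\varpi$ be a modulus of continuity of $H$ on $[0,1]\times[-L,L]$.

i) Let $u$ be a subsolution, $s<t$ in $D$, $p=u'(s)$ and $q=u'(t)$. If $p\leq q$, we note that $H(s,p)\leq a$. If $p>q$, then for each $r\in(q,p)$ the function $u(\tau)-r\tau$ has an interior maximum on $[s,t]$, so that $H_*(r)\leq a$. In both cases Proposition \ref{Gprop} ii) gives
\[G(z(s),z(t))\leq a+\varpi(t-s).\]
Subdividing $[s,t]$ finely at points of $D$ and using the right inequality in \eqref{star}, we remove the error term.

Let $u$ be a supersolution. If $p\geq q$, we note that $H(s,p)\geq a$. If $p<q$, each $r\in(p,q)$ produces an interior minimum, so that $H^*(r)\geq a$. Hence $G(z(s),z(t))\geq a-\varpi(t-s)$, and we conclude with the left inequality in \eqref{star}.

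For the converse, let $r$ be the slope of a test function touching $u$ from above at $\tau$. Averaging $u'$ on either side of $\tau$, we find $s_n\uparrow\tau$ and $t_n\downarrow\tau$ in the given set of full measure with $u'(s_n)\geq r-\frac1n$ and $u'(t_n)\leq r+\frac1n$. By Proposition \ref{Gprop} i) and ii),
\[a\geq G\big((s_n,r-\tfrac1n),(t_n,r+\tfrac1n)\big)\longrightarrow H(\tau,r).\]
For a test function from below we get $u'(s_n)\leq r+\frac1n$ and $u'(t_n)\geq r-\frac1n$, and the opposite inequality follows in the same way.

ii) A subsolution has $G(z(s),(t,+\infty))\leq a$ for $s<t$ in $D$, and we let $t\to1$.

Let $u$ be a supersolution satisfying the state constraint, and let $t\in D$. For $r>u'(t)$, the minimum of $u(\tau)-r\tau$ on $[t,1]$ is attained at some $\tau\in(t,1]$, where $H(\tau,r)\geq a$. Hence $G(z(t),z_1)\geq a-\varpi(1-t)$. By i) and \eqref{star}, the same bound holds for $G(z(s),z_1)$ when $s<t$. We let $t\to1$.

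Conversely, let $r$ be the slope at $1$ of a constrained subtangent. There are $s_n\uparrow1$, in any set of full measure, with $u'(s_n)\leq r+\frac1n$. Then $a\leq G(z(s_n),z_1)\leq\max_{[s_n,1]}H(\cdot,r+\frac1n)\to H(1,r)$.
\end{proof}

\begin{Corollary}\label{strictcomp}
Let $U\subset\Gamma$ be open. If $u$ is a subsolution in $U$ at level $b$, and $v$ is a solution in $U$ at a level $a>b$, then $u-v$ has no local maximum in $U$.
\end{Corollary}
\begin{proof}
Near a local maximum $\ga(\tau)$ with $0<\tau<1$, there are $s<\tau<t$ with $u'(s)\geq v'(s)$ and $u'(t)\leq v'(t)$. Then
\[b\geq G\big((s,u'(s)),(t,u'(t))\big)\geq G\big((s,v'(s)),(t,v'(t))\big)\geq a,\]
a contradiction. At a vertex, take an arc on which $v$ satisfies the state constraint, and use $z_1$ as second argument of $G$.
\end{proof}

We also record an elementary fact.

\begin{Lemma}\label{barrier}
Let $s<t$ be differentiability points of $u$. If $u$ is a subsolution and $H(\cdot,r)>a$ on $[s,t]$, then $u'(s)>r$ implies $u'(t)>r$. If $u$ is a supersolution and $H(\cdot,r)<a$ on $[s,t]$, then $u'(s)<r$ implies $u'(t)<r$.
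\end{Lemma}
\begin{proof}
In the first case $u'(t)\neq r$, and $u'(t)<r$ would give $u(\tau)-r\tau$ an interior maximum on $[s,t]$. In the second case it would have an interior minimum if $u'(t)>r$, and again $u'(t)\neq r$.
\end{proof}

\subsection{Extremal solutions}
Let $a\geq a_\ga$. For $s\in(0,1)$ we define
\[\si_a^+(s)=\max\{p\mid G((s,p),z_1)\leq a\},\qquad\si_a^-(s)=\min\{p\mid G(z_0,(s,p))\leq a\}.\]
By Proposition \ref{Gprop} iii), some $p$ satisfies both conditions. So $\si_a^-\leq\si_a^+$, and both functions are bounded by Proposition \ref{Gprop} i). The set
\[Z_a=\{(s,p)\mid 0<s<1,\ \si_a^-(s)\leq p\leq\si_a^+(s)\}\]
is closed in $(0,1)\times\R$.

Let $m=(\tau,r)\in Z_a\cup\{z_0,z_1\}$ and $s\in(0,1)\setminus\{\tau\}$. We denote by $f_m^+(s)$ and $f_m^-(s)$ the largest and the smallest $p\in[\si_a^-(s),\si_a^+(s)]$ such that
\[G((s,p),m)=a\quad\hbox{if }s<\tau,\qquad G(m,(s,p))=a\quad\hbox{if }s>\tau.\]
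For $s\in[0,1]$ we set, with oriented integrals,
\[\si_a(s,m)=\begin{cases}\int_s^\tau f_m^+&s\leq\tau,\\[2pt] \int_s^\tau f_m^-&s\geq\tau,\end{cases}
\qquad
\rho_a(s,m)=\begin{cases}\int_s^\tau f_m^-&s\leq\tau,\\[2pt] \int_s^\tau f_m^+&s\geq\tau.\end{cases}\]

\begin{Proposition}\label{extremal}
The functions $f_m^\pm$ are well defined, bounded and Borel. Moreover:
\begin{itemize}
\item[i)] For $s<\tau$, $G((s,p),m)\leq a$ if and only if $p\leq f_m^+(s)$. For $s>\tau$, $G(m,(s,p))\leq a$ if and only if $p\geq f_m^-(s)$.
\item[ii)] For $f=f_m^+$ or $f=f_m^-$, and all $s<t$ on the same side of $\tau$, we have $G((s,f(s)),(t,f(t)))=a$.
\item[iii)] The functions $-\si_a(\cdot,m)$ and $-\rho_a(\cdot,m)$ solve $H=a$ in $(0,1)$. If $m=z_1$, they satisfy the state constraint at $1$.
\end{itemize}
\end{Proposition}
\begin{proof}
For i) and ii) we may work to the left of $\tau$. Since $G(z_0,m)\leq a$, Proposition \ref{Gprop} iii) gives $p$ with $G(z_0,(s,p))=G((s,p),m)\leq a$. In particular $p\geq\si_a^-(s)$. Let $\bar p\geq p$ be the largest number with $G((s,\bar p),m)\leq a$; equality holds there. If $m\neq z_1$, then $G(m,z_1)\leq a$, so \eqref{star} gives $\bar p\leq\si_a^+(s)$. If $m=z_1$, then $\bar p=\si_a^+(s)$. Hence $f_m^\pm(s)$ exist and $f_m^+(s)=\bar p$, which is i). By the continuity of $G$, $f_m^+$ is upper and $f_m^-$ lower semicontinuous.

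For ii), let $s<t<\tau$, $z=(s,f(s))$ and $z'=(t,f(t))$, so that $G(z,m)=G(z',m)=a$.

First take $f=f_m^+$. For $q>f(t)$ we have $G((t,q),m)>a$, so the left inequality in \eqref{star} forces $G(z,(t,q))\leq a$. For $p>f(s)$ we have $G((s,p),m)>a$, so the right inequality forces $G((s,p),z')>a$. Letting $q\downarrow f(t)$ and $p\downarrow f(s)$ gives $G(z,z')=a$. In particular ii) holds for $\si_a^+=f^+_{z_1}$, and by symmetry for $\si_a^-$.

Now take $f=f_m^-$. If $f(s)=\si_a^-(s)$, then $G(z,z')\leq G(z,(t,\si_a^-(t)))=a$. Otherwise $G((s,p),m)<a$ for all $p<f(s)$, and \eqref{star} forces $G((s,p),z')<a$. In both cases $G(z,z')\leq a$.

Likewise, if $f(t)=\si_a^-(t)$, then $G(z,z')\geq G((s,\si_a^-(s)),z')=a$. Otherwise $G((t,q),m)<a$ for all $q<f(t)$, and \eqref{star} forces $G(z,(t,q))\geq a$. In both cases $G(z,z')\geq a$.

Finally, if $z$ and $z'$ lie on opposite sides of $\tau$ and $G(z,m)=G(m,z')=a$, then $G(z,z')=a$ by \eqref{star}. So iii) follows from Theorem \ref{twopoint}.
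\end{proof}

\begin{Proposition}\label{support}
Let $u$ be a subsolution of $H=a$ in $(0,1)$, for some $a\in\R$. Then $a\geq a_\ga$ and $\si_a^-\leq u'\leq\si_a^+$ almost everywhere. For each $\tau\in(0,1]$ there is $m=(\tau,r)\in Z_a\cup\{z_1\}$ such that, almost everywhere,
\begin{equation}\label{slopes}
u'\leq f_m^+\ \hbox{ in }(0,\tau),\qquad u'\geq f_m^-\ \hbox{ in }(\tau,1).
\end{equation}
In particular $u(\tau)-u(s)\leq\si_a(s,m)$ on $[0,1]$. One can take $r=u'(\tau)$ if $\tau<1$ and this derivative exists.

If $u$ is a solution, and satisfies the state constraint at $1$ in case $\tau=1$, then also $u(\tau)-u(s)\geq\rho_a(s,m)$ on $[0,1]$.
\end{Proposition}
\begin{proof}
Theorem \ref{twopoint} ii) gives $G(z_0,z(s))\leq a$ and $G(z(s),z_1)\leq a$. Hence $a_\ga\leq a$ by \eqref{star}, and $z(s)\in Z_a$. Take $m=z_1$ if $\tau=1$. Otherwise let $m$ be a limit point of $z(\tau_n)$, where $\tau_n\in D$ tend to $\tau$, with $\tau_n=\tau$ if $\tau\in D$.

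By Theorem \ref{twopoint} and continuity, $G(z(s),m)\leq a$ for $s<\tau$ and $G(m,z(s))\leq a$ for $s>\tau$. This is \eqref{slopes}. For a solution these are equalities, so $f_m^-\leq u'\leq f_m^+$.
\end{proof}

\subsection{From local to global}
We write $\rho_a^+=f_{z_1}^-$ and $\rho_a^-=f_{z_0}^+$, and define
\[\si_a(\ga)=\int_0^1\si_a^+,\qquad\rho_a(\ga)=\int_0^1\rho_a^+.\]
Then $\si_a(-\ga)=-\int_0^1\si_a^-$ and $\rho_a(-\ga)=-\int_0^1\rho_a^-$. By the last two propositions, $\rho_a(\ga)$ and $\si_a(\ga)$ are the least and greatest values of $u(1)-u(0)$ among the solutions satisfying the state constraint at $1$.

\begin{Lemma}\label{levels}
The function $a\mapsto\si_a(\ga)$ is strictly increasing and right continuous on $[a_\ga,+\infty)$. If $a>a_\ga$, then $\rho_a(\ga)=\lim_{b\uparrow a}\si_b(\ga)$ and $\rho_a^-<\rho_a^+$ in $(0,1)$. If $a=a_\ga$, then $\rho_a^+\leq\rho_a^-$.
\end{Lemma}
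\begin{proof}
Fix $s$. The function $F(p)=G((s,p),z_1)$ is continuous and nondecreasing, and $\si_a^+(s)=\max F^{-1}(a)$. This is strictly increasing and right continuous in $a$. For $a>a_\ga$ its left limit is $\min F^{-1}(a)$. This number exceeds $\si_{a_\ga}^+(s)\geq\si_a^-(s)$, so it equals $\rho_a^+(s)$. Symmetrically $\rho_a^-(s)<\si_{a_\ga}^-(s)$. We integrate, using dominated convergence.

If $a=a_\ga$, choose $r$ with $G(z_0,(s,r))=G((s,r),z_1)=a$. Then $\rho_a^+(s)\leq r\leq\rho_a^-(s)$.
\end{proof}

\section{Global part: the discrete problem on the abstract graph}\label{global}

\subsection{The discrete functional inequalities}
Let $a\geq a_0:=\max_\ga a_\ga$. The discrete functional equation of \cite{SS} is replaced by a pair of inequalities for $g:\VV\to\R$, required at every vertex $x$:
\begin{equation}\label{DF}\tag{$\DD Fa$}
\min_{\ga(1)=x}\big(g(\ga(0))+\rho_a(\ga)\big)\ \leq\ g(x)\ \leq\ \min_{\ga(1)=x}\big(g(\ga(0))+\si_a(\ga)\big).
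\end{equation}

\begin{Proposition}\label{bridge}
A function $g:\VV\to\R$ is the trace of a subsolution of \eqref{HJ} if and only if it satisfies the right inequalities in \eqref{DF}. It is the trace of a solution if and only if it satisfies all of \eqref{DF}.
\end{Proposition}
\begin{proof}
Necessity is Proposition \ref{support} with $\tau=1$. Conversely, assume the right inequalities. Fix one arc $\ga$ in each pair $\pm\ga$, and let $\alpha=g(\ga(0))$, $\beta=g(\ga(1))$. Set
\[\underline f=\begin{cases}\rho_a^+&\hbox{if }dg(\ga)\geq\rho_a(\ga),\\ \si_a^-&\hbox{otherwise},\end{cases}\qquad
\overline f=\begin{cases}\rho_a^-&\hbox{if }dg(-\ga)\geq\rho_a(-\ga),\\ \si_a^+&\hbox{otherwise}.\end{cases}\]
Then $\int_0^1\underline f\leq\beta-\alpha\leq\int_0^1\overline f$. Moreover $\underline f\leq\overline f$. This is clear unless both first alternatives occur. In that case $\int\rho_a^+\leq\int\rho_a^-$, so Lemma \ref{levels} gives $a=a_\ga$ and $\rho_a^+\leq\rho_a^-$.

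It follows that the functions
\begin{align*}
u_-(s)&=\max\Big\{\alpha+\int_0^s\underline f,\ \beta-\int_s^1\overline f\Big\},\\
u_+(s)&=\min\Big\{\alpha+\int_0^s\overline f,\ \beta-\int_s^1\underline f\Big\}
\end{align*}
satisfy $u_-\leq u_+$, and both take the values $\alpha,\beta$ at $0,1$. The first is a subsolution and the second a supersolution. So the largest subsolution $w$ below $u_+$ is a solution with these boundary values.

If $dg(\ga)\geq\rho_a(\ga)$, then $w$ touches $\beta-\int_s^1\rho_a^+$ from below at $1$, and inherits the state constraint. The same holds at $0$ if $dg(-\ga)\geq\rho_a(-\ga)$. The functions $w$ thus define a subsolution on $\Gamma$, which is a solution when the left inequalities hold.
\end{proof}

\subsection{Existence of solutions and critical value}
We define
\begin{equation}\label{c}
c=\min\{a\geq a_0\mid\si_a(\xi)\geq0\hbox{ for every cycle }\xi\}.
\end{equation}
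The set is nonempty, since constants are subsolutions for large $a$. The minimum exists by right continuity. Solutions, subsolutions and supersolutions at level $c$ are called {\it critical}.

\begin{Theorem}\label{critical}
Equation \eqref{HJ} has subsolutions if and only if $a\geq c$. It has solutions if and only if $a=c$.
\end{Theorem}
\begin{proof}
If there is a subsolution $u$, then $a\geq a_0$, and summing $du\leq\si_a$ along cycles gives $a\geq c$. Conversely, for $a\geq c$, Lemma \ref{graph} provides $g$ with $dg\leq\si_a$, and Proposition \ref{bridge} extends it. Corollary \ref{strictcomp} excludes solutions for $a>c$.

We claim that some simple cycle has $\rho_c(\xi)\leq0$. If $c=a_\ga$ for some $\ga$, then $\rho_c(\ga)+\rho_c(-\ga)\leq0$ by Lemma \ref{levels}, and the claim follows. If $c>a_0$, each $b\in[a_0,c)$ admits a simple cycle with $\si_b(\xi)<0$. One cycle works along a sequence $b\uparrow c$, and Lemma \ref{levels} gives the claim.

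By continuity there is $\lambda\in[0,1]$ such that the minimum of $\omega=(1-\lambda)\rho_c+\lambda\si_c$ over the simple cycles is zero. Since $\rho_c\leq\omega\leq\si_c$, the function $g$ of Lemma \ref{graph} satisfies $(\DD Fc)$. It extends to a solution by Proposition \ref{bridge}.
\end{proof}

\section{Back to the network}\label{back}

\subsection{A max--min Hopf--Lax formula}
Let $a\geq c$, and let $S_a$ be the function $S_\omega$ of Lemma \ref{graph} for $\omega=\si_a$. For a vertex $x$ we extend $S_a(\cdot,x)$ to $\Gamma$ by
\begin{equation}\label{Svertex}
S_a(\ga(s),x)=\min\Big\{S_a(\ga(0),x)-\int_0^s\si_a^-,\ \ S_a(\ga(1),x)+\int_s^1\si_a^+\Big\}.
\end{equation}
This is consistent at $s=0,1$ by the triangle inequality. The function $-S_a(\cdot,x)$ is a subsolution, being on each arc the maximum of two. Every subsolution satisfies $u(x)-u(y)\leq S_a(y,x)$, by Proposition \ref{support}.

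A {\it state} at $x\in\Gamma$ is a pair $\mu=(\ga,m)$, where $m=(\tau,r)$ belongs to the set $Z_a\cup\{z_1\}$ of the arc $\ga$, and $\ga(\tau)=x$. Thus a state is a momentum if $x$ is inside an arc, and an incoming arc if $x$ is a vertex. We write $M_a(x)$ for the set of states at $x$, and define
\begin{equation}\label{kernel}
S_a(y,\mu)=\min\big\{S_a(y,\ga(0))+\si_a(0,m),\ S_a(y,\ga(1))+\si_a(1,m),\ \si_a(s,m)\big\}.
\end{equation}
The third term is present only if $y=\ga(s)$ with $0<s<1$. We say that $\mu$ {\it supports} $u$ at $x$ if
\[u(x)-u(y)\leq S_a(y,\mu)\qquad\hbox{for all }y\in\Gamma.\]

\begin{Lemma}\label{states}
For $\mu\in M_a(x)$, the function $-S_a(\cdot,\mu)$ is a subsolution and $S_a(x,\mu)\leq0$. Every subsolution $u$ has a supporting state at every point. If $0<\tau<1$ and $u'(\tau)$ exists, then $(\ga,(\tau,u'(\tau)))$ supports $u$ at $\ga(\tau)$.
\end{Lemma}
\begin{proof}
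As $s\to0$ or $1$, the third term in \eqref{kernel} has the same limit as the first or the second. So $-S_a(\cdot,\mu)$ is continuous, and on each arc it is a maximum of subsolutions. At $y=x$ the third or the second term vanishes. The rest follows from Proposition \ref{support}, together with $u(\ga(i))-u(y)\leq S_a(y,\ga(i))$ for $i=0,1$.
\end{proof}

From now on $K$ denotes a nonempty closed subset of $\Gamma$. For $g\in C(K)$ we set
\begin{equation}\label{T}
T^a_Kg(x)=\max_{\mu\in M_a(x)}\ \min_{y\in K}\big(g(y)+S_a(y,\mu)\big).
\end{equation}

\begin{Theorem}\label{HL}
Let $a\geq c$. The maximum in \eqref{T} is attained, and $T^a_Kg$ is the largest subsolution not exceeding $g$ on $K$. It is a solution outside the set $\{y\in K\mid T^a_Kg(y)=g(y)\}$. At a vertex $x$ it equals $\min_{y\in K}(g(y)+S_a(y,x))$.
\end{Theorem}
\begin{proof}
The largest such subsolution $u$ exists, and has the stated solution property, by Lemma \ref{basic} i) and iii). Given $\mu\in M_a(x)$, let $\lambda(\mu)$ be the inner minimum in \eqref{T}. Then $\lambda(\mu)-S_a(\cdot,\mu)$ is a subsolution not exceeding $g$ on $K$. Hence
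\[u(x)\geq\lambda(\mu)-S_a(x,\mu)\geq\lambda(\mu).\]
If $\mu$ supports $u$, then also $u(x)\leq\lambda(\mu)$. At a vertex the same argument applies to $S_a(\cdot,x)$.
\end{proof}

In particular, $g$ is the trace of a subsolution if and only if:
\begin{itemize}
\item[{\bf (A1)}] for each $x\in K$ there is $\mu\in M_a(x)$ with $g(x)-g(y)\leq S_a(y,\mu)$ for all $y\in K$.
\end{itemize}

\subsection{The Aubry set}
Let $w$ be a critical solution. If $\mu\in M_c(x)$ supports $w$, we call
\[B_w(\mu)=\{y\in\Gamma\mid w(x)-w(y)=S_c(y,\mu)\}\]
a {\it calibrated set} of $w$. It is compact and contains $x$.

\begin{Definition}\label{aubry}
A compact set is {\it trapping} for $w$ if each of its neighborhoods contains a calibrated set of $w$. A {\it static class} of $w$ is a minimal trapping set. The {\it Aubry set} $\A$ is the closure of the union of the static classes of all critical solutions.
\end{Definition}

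There is an equivalent PDE description. Call {\it contact set} of $w$ the set of maximizers of $u-w$, for any critical subsolution $u$. By the next lemma, contact sets can replace calibrated sets in the definition.

\begin{Lemma}\label{contact}
Let $w$ be a critical solution.
\begin{itemize}
\item[i)] Every calibrated set is a contact set. If $x$ is in the contact set $B$ given by $u$, and $\mu$ supports $u$ at $x$, then $\mu$ supports $w$ and $B_w(\mu)\subset B$.
\item[ii)] Let $B$ be a contact set and $U$ an open set, with $B\cap U$ nonempty and compact. For small $\de>0$ there is a critical subsolution $\tilde u$ with $w\leq\tilde u\leq w+\de$, equal to $w$ outside $U$, and equal to $w+\de$ exactly on $B\cap U$.
\item[iii)] Every contact set contains a static class. Static classes are nonempty and connected.
\end{itemize}
\end{Lemma}
\begin{proof}
i) $B_w(\mu)$ is the set of maximizers of $-S_c(\cdot,\mu)-w$. For the second assertion, note that
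\[w(x)-w(y)\leq u(x)-u(y)\leq S_c(y,\mu),\]
and that equality on the left means $y\in B$.

ii) Let $B$ be given by $u$, with $\max(u-w)=0$. Take an open $U'\supset B\cap U$ with closure in $U$. For small $\de$ we have $u+\de<w$ on $\partial U'$. Set $\tilde u=\max\{w,u+\de\}$ in $U'$ and $\tilde u=w$ elsewhere.

iii) Contact sets are trapping by i), and the empty set is not. By compactness, any open neighborhood of the intersection of a chain of trapping sets contains a member of the chain. So the intersection is trapping, and Zorn's lemma applies.

Suppose that a static class is a disjoint union of two nonempty compact sets. By minimality they have disjoint open neighborhoods $U_1,U_2$, neither containing a contact set. But $U_1\cup U_2$ contains a contact set $B$, and by ii) a nonempty $B\cap U_i$ is again a contact set. This is a contradiction.
\end{proof}

Since $\Gamma$ is a contact set, $\A$ is nonempty.

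\begin{Theorem}\label{comparison}\hfill
\begin{itemize}
\item[i)] A critical solution satisfies $w=T^c_K(w|_K)$ if and only if $K$ meets every static class of $w$.
\item[ii)] If $u$ is a critical subsolution and $v$ a critical supersolution, then $u-v$ attains its maximum at a point of $\A$.
\end{itemize}
\end{Theorem}
\begin{proof}
i) Let $u=T^c_K(w|_K)$. Then $u\geq w$, with equality on $K$. The maximizers of $u-w$ contain a static class. If $K$ meets it, then $u=w$. If $K$ misses some static class, Lemma \ref{contact} ii) with $U=\Gamma\setminus K$ shows that $u\neq w$.

ii) Normalize $\max(u-v)=0$. The largest subsolution $w$ below $v$ is a solution, and $u\leq w\leq v$. So $\{u=w\}$ is a contact set of $w$, and contains a static class $C$. If $w<v$ on $C$, Lemma \ref{contact} ii), applied in a small neighborhood of $C$, gives a larger subsolution below $v$. This is impossible, so $u=w=v$ at some point of $C\subset\A$.
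\end{proof}

\subsection{Location of the Aubry set}
A zero $(s_0,p_0)$ of $H_\ga-c$ is {\it simple} if it has an open rectangular neighborhood $J\times P$ in $[0,1]\times\R$ such that, for each $s\in J$, the function $H_\ga(s,\cdot)-c$ has exactly one zero in $P$ and changes sign there. For $C^1$ Hamiltonians this holds whenever $\partial_pH_\ga\neq0$. We introduce three closed sets:
\begin{itemize}
\item[-] $\NN$, the union of the arcs belonging to a cycle with $\si_c(\xi)=0$;
\item[-] $\QQ$, the set of {\it equilibria}, namely the points $\ga(s)$ with $\min_pH_\ga(s,p)=c$;
\item[-] $\DD$, the set of points $\ga(s)$ such that $H_\ga-c$ has a zero $(s,p)$ which is not simple.
\end{itemize}

\begin{Proposition}\label{lower}
On an arc of a cycle with $\si_c(\xi)=0$, every critical subsolution has $u'=\si_c^+$ almost everywhere. Every critical subsolution is a supersolution at the points of $\NN\cup\QQ$. If the largest critical subsolution vanishing at $x$ is a solution, then $x\in\A$.
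\end{Proposition}
\begin{proof}
The inequalities $du(\ga)\leq\si_c(\ga)$ add up to an equality along $\xi$. So $u'=\si_c^+$ on each of its arcs, and Proposition \ref{extremal} iii) gives the supersolution property on $\NN$. At an equilibrium this property is automatic. In the last assertion, Theorem \ref{comparison} i) with $K=\{x\}$ shows that every static class of that solution contains $x$.
\end{proof}

\begin{Theorem}\label{location}
We have $\NN\cup\QQ\subset\A\subset\NN\cup\DD$.
\end{Theorem}
\begin{proof}
The first inclusion follows from Proposition \ref{lower} and Theorem \ref{HL}. For the second, let $C$ be a static class of a solution $w$, and let $x\in C\setminus\DD$. We must show that $x\in\NN$.

\smallskip
{\it Step 1: the level set away from $\DD$.} Let $\ga(s_0)\notin\DD$. The zeros of $H_\ga(s_0,\cdot)-c$ are simple, hence finite and even in number. On a small interval $J$ around $s_0$, relatively open in $[0,1]$, the zeros are continuous functions $p_i(s)$, separated by constants:
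\[r_0<p_1(s)<r_1<\dots<p_{2n}(s)<r_{2n}.\]
Here $H_\ga(s,r_i)>c$ for even $i$, and $H_\ga(s,r_i)<c$ for odd $i$.

Let $u$ be a critical subsolution with $u'(s)>w'(s)$ at some $s\in J$. We claim that, for some odd $i$,
\begin{equation}\label{order}
w'(t)<r_i\quad\hbox{and}\quad w'(t)\leq u'(t)\qquad\hbox{for a.e. }t\in J,\ t>s.
\end{equation}
Indeed, $u'(s)\in[p_i(s),p_{i+1}(s)]$ for some odd $i$. As $w'(s)$ is a smaller zero, $w'(s)<r_i$, while $u'(s)>r_{i-1}$. By Lemma \ref{barrier} both inequalities persist at $t$. Hence $w'(t)\leq p_i(t)\leq u'(t)$.

\smallskip
{\it Step 2: $C\neq\{x\}$.} Suppose that $C=\{x\}$. If $x$ is not a vertex, let $U=\ga(J)$ be a neighborhood as in Step 1, with $J\subset(0,1)$. If it is a vertex, let $U$ be the union of such sets $\ga(J)$, with $J=(1-\eta,1]$ and $\eta$ small, over the arcs ending at $x$.

There is a contact set $B\subset U$, given by some $u$. Take $\ga(\tau)\in B$ with $\tau\in J$. Near the left end of $J$ the function $u-w$ is below its maximum. So $u'(s)>w'(s)$ for some $s<\tau$ in $J$. By \eqref{order}, $B$ contains $\ga(J\cap[\tau,1])$.

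If $x$ is not a vertex, this contradicts the compactness of $B$. Otherwise it shows that $x\in B$. We may then repeat the argument with $\tau=1$, on an arc where $w$ satisfies the state constraint. By \eqref{order}, $w\circ\ga$ has a constrained subtangent at $1$ with slope $r_i$, $i$ odd. This contradicts $H_\ga(1,r_i)<c$.

\smallskip
{\it Step 3: $C$ is a calibrated set.} Being connected and not a point, $C$ contains open subarcs $\ga(J)$ arbitrarily close to $x$, with $J\subset(0,1)$ as in Step 1. Since $\NN$ is closed, it suffices to show that such an arc lies in $\NN$.

At a differentiability point $\tau_0\in J$ we have $w'(\tau_0)=p_i(\tau_0)$. Reversing $\ga$ if necessary, we may assume that $i$ is even. By Lemma \ref{barrier}, $r_{i-1}<w'<r_i$ almost everywhere in $J$ to the left of $\tau_0$. After shrinking $J$, the function $w\circ\ga$ is therefore $C^1$ in $J$, with $w'=p_i$.

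Let a contact set, given by $u$, contain $\ga(t)$ with $t\in J$. If $u'(s)>w'(s)$ for some $s<t$ in $J$, then $u'(s)>r_i$. By Lemma \ref{barrier}, $u-w$ would be strictly increasing across $t$. This is impossible, so $u-w$ is nonincreasing, hence constant, on $J\cap(0,t]$.

Fix $\tau\in J$, and set $m=(\tau,w'(\tau))$, $\mu=(\ga,m)$ and $W=\ga(J\cap(\tau,1))$. By minimality, $C\setminus W$ has an open neighborhood $U'$ containing no contact set. Let $U$ be any neighborhood of $C$. Then $U\cap(U'\cup W)$ contains a contact set $B$, given by some $u$, and $B$ must meet $W$. By the previous paragraph $u'(\tau)=w'(\tau)$. Lemmas \ref{states} and \ref{contact} i) give $B_w(\mu)\subset B\subset U$. Since $U$ is arbitrary, $B_w(\mu)\subset C$, and equality holds by minimality.

\smallskip
{\it Step 4: closing the cycle.} Let $\tau<t$ be in $J$ and $y=\ga(t)$. The staircase with the single height $r_{i-1}$ shows that $f_m^-\leq r_{i-1}$ in $J\cap(\tau,1)$. Therefore
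\begin{equation}\label{gap}
\si_c^-\leq f_m^-<w'\qquad\hbox{in }J\cap(\tau,1).
\end{equation}
By Step 3, $w(\ga(\tau))-w(y)=S_c(y,\mu)$. In view of \eqref{slopes} and \eqref{gap}, the second and third terms of \eqref{kernel} are strictly larger than this number. So the first term is the minimum, which forces $w(\ga(0))-w(y)=S_c(y,\ga(0))$. Again by \eqref{gap}, the latter value is not given by the first term of \eqref{Svertex}. Hence
\[w(\ga(\tau))-w(y)=\int_t^1\si_c^++S_c(\ga(1),\ga(0))+\int_0^\tau f_m^+.\]
Each summand bounds the corresponding increment of $w$ from above, so each bound is an equality. Thus $w'=\si_c^+$ a.e. in $(t,1)$, $w'=f_m^+$ a.e. in $(0,\tau)$, and $dw(\ga)=-S_c(\ga(1),\ga(0))$.

Since $\tau<t$ were arbitrary, $w'=\si_c^+$ a.e. in $(\inf J,1)$. We may then choose $\tau$ with $w'(\tau)=\si_c^+(\tau)$. For this choice $f_m^+=\si_c^+$ in $(0,\tau)$, by Proposition \ref{extremal} ii) applied to $\si_c^+$. So $dw(\ga)=\si_c(\ga)$ and
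\[\si_c(\ga)+S_c(\ga(1),\ga(0))=0.\]
This means that $\ga$ belongs to a cycle of zero length.
\end{proof}

\subsection{Classification of critical solutions}
Given $g\in C(K)$, we extend it to $K\cup\VV$ by setting $g(x)=\min_{y\in K}(g(y)+S_c(y,x))$ at the vertices outside $K$. We call $g$ {\it admissible} if it satisfies (A1) at level $c$ and:
\begin{itemize}
\item[{\bf (A2)}] for each $x\in K$ there is $(\ga,m)\in M_c(x)$ with $g(x)-g(\ga(s))\geq\rho_c(s,m)$ whenever $\ga(s)\in K\cup\VV$.
\end{itemize}

\begin{Theorem}\label{classify}
Let $K$ be a closed set containing $\A$, for instance $\A$ or $\NN\cup\DD$. Restriction to $K$ is a bijection from the critical solutions onto the admissible traces. Its inverse is $T^c_K$.
\end{Theorem}
\begin{proof}
Let $w$ be a solution with trace $g$. Then $w=T^c_Kg$ by Theorem \ref{comparison} i). In particular $w$ agrees on $\VV$ with the extension of $g$. Lemma \ref{states} gives (A1), and Proposition \ref{support} gives (A2).

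Conversely, let $g$ be admissible and $u=T^c_Kg$. By (A1) and Theorem \ref{HL}, $u=g$ on $K\cup\VV$, and $u$ is a solution outside $K$. For $x\in K$, take the state $(\ga,m)$ in (A2) and set
\[\psi_x(s)=g(x)-\rho_c(s,m).\]
These functions are equiLipschitz solutions on their arcs. If $x$ is a vertex, $\psi_x$ satisfies the state constraint at $1$. By (A2), $\psi_x(s)\geq u(\ga(s))$ whenever $\ga(s)\in K\cup\VV$, with equality at the position of $m$.

On each open arc, let $v$ be the infimum of $u$ and of all the $\psi_x$ carried by that arc, in either orientation. Then $v$ extends continuously to $\Gamma$, with $v\leq u$, and $v=u$ on $K\cup\VV$.

Outside $K\cup\VV$, $v$ is a supersolution by Lemma \ref{basic} i). At $x\in K$ it touches $\psi_x$ from below, and at the remaining vertices it touches $u$ from below. By Lemma \ref{basic} ii) it is a supersolution everywhere. Since $u=v$ on $\A$, Theorem \ref{comparison} ii) gives $u\leq v$. So $u=v$ is a solution.
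\end{proof}

\subsection{Strict subsolutions and supercritical levels}

\begin{Theorem}\label{strict}
For every compact set $L\subset\Gamma\setminus\A$ there is a critical subsolution which is strict in a neighborhood of $L$.
\end{Theorem}
\begin{proof}
Take a continuous $\phi:\Gamma\to[0,1]$, equal to $1$ near $L$ and to $0$ in an open set $U\supset\A$. The Hamiltonians $H_\ga+\varepsilon\,\phi\circ\ga$ have a critical value $c_\varepsilon\in[c,c+\varepsilon]$ and a critical solution $w_\varepsilon$. If $c_\varepsilon=c$ for some $\varepsilon>0$, then $w_\varepsilon$ is the required subsolution.

Suppose instead that $c_\varepsilon>c$ for all $\varepsilon>0$. Up to constants and a subsequence, $w_\varepsilon$ converges uniformly, as $\varepsilon\to0$, to a critical solution $w$. The set $U$ contains a contact set of $w$, given by some $u$. For small $\varepsilon$, the maximum of $u-w_\varepsilon$ is attained in $U$. There $w_\varepsilon$ solves the original equation at level $c_\varepsilon>c$. This contradicts Corollary \ref{strictcomp}.
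\end{proof}

Formula \eqref{T} is nondecreasing in $a$. We call a level $a>c$ {\it exceptional} if $\lim_{b\uparrow a}T^b_Kg\neq T^a_Kg$ for some $K$ and some $g\in C(K)$.

\begin{Theorem}\label{super}
There are at most countably many exceptional levels. A level $a>c$ is not exceptional if and only if the following holds: for every $K$ and every $g\in C(K)$ satisfying {\rm(A1)}, $T^a_Kg$ is the only function in $C(\Gamma)$ which equals $g$ on $K$ and solves \eqref{HJ} in $\Gamma\setminus K$.
\end{Theorem}
\begin{proof}
Let $h$ and $x$ range over countable dense subsets of $C(\Gamma)$ and $\Gamma$. The monotone functions $b\mapsto T^b_\Gamma h(x)$ have countably many discontinuities in all. Let $a>c$ be none of them. The operators $T^b_\Gamma$, $c\leq b\leq a$, are nonexpansive in the uniform norm and have equiLipschitz values. Hence $T^b_\Gamma h\to T^a_\Gamma h$ as $b\uparrow a$, for every $h\in C(\Gamma)$. Taking $h=T^a_Kg$, we get $T^b_Kg=T^b_\Gamma h\to h$. So $a$ is not exceptional.

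Let $g$ satisfy (A1), and let $v$ solve the Dirichlet problem. The function $\max\{v,T^a_Kg\}$ is a subsolution on all of $\Gamma$, because on $K$ it touches $T^a_Kg$ from above. Hence $v\leq T^a_Kg$. Corollary \ref{strictcomp} gives $T^b_Kg\leq v$ for $c\leq b<a$. This proves uniqueness when $a$ is not exceptional.

Conversely, suppose that $u_0=\lim_{b\uparrow a}T^b_Kg$ differs from $u=T^a_Kg$, and let $K'=\{u_0=u\}$. On $K\setminus K'$ we have $T^b_Kg<g$. So $T^b_Kg$ is a solution at level $b$ in $\Gamma\setminus K'$, and $u_0$ is a solution there at level $a$. By Theorem \ref{critical}, $K'$ is nonempty. Then $u_0$ and $T^a_{K'}(u|_{K'})\geq u$ are distinct solutions in $\Gamma\setminus K'$ with the same trace, and this trace satisfies (A1).
\end{proof}

\begin{Remark}\label{convex}
Assume (H$\ga$3). The sublevel $\{p\mid H_\ga(s,p)\leq a\}$, $a\geq a_\ga$, is then an interval whose endpoints are continuous in $(s,a)$. Any two points of $\{H_\ga\leq a\}$ with different $s$ lie on the graph of the derivative of a $C^1$ subsolution. By Theorem \ref{twopoint}, $G\leq a$ for such pairs. On the other hand $G((s,p),z_1)\geq\min_{r\geq p}H_\ga(s,r)$ by definition.

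It follows that $\si_a^\pm$ are the endpoints of the sublevel, that $f_m^+=\si_a^+$ to the left of $\tau$, and that $f_m^-=\si_a^-$ to the right. So $S_a(y,\mu)$ is the usual semidistance from $y$ to $x$, for every $\mu\in M_a(x)$. Formula \eqref{T} becomes the classical one, and no level is exceptional.

Moreover $\DD=\QQ$, so that $\A=\NN\cup\QQ$. This is the Aubry set of \cite{P}, and that of \cite{SS} under their additional condition. By Proposition \ref{lower}, (A1) implies (A2) for traces on $\A$.
\end{Remark}

\subsection{Examples}\label{examples}
In each example $c=0$: a subsolution at level $0$ is exhibited, and $\min_pH(s,p)=0$ at some point. In the first two, the network consists of two arcs $\ga,\ga'$ joining the same two distinct vertices. In the others it is a single arc $\ga$ which is not closed.

\begin{Example}[No formula with a minimum alone]\label{ex1}
Let
\[H_\ga=\big||p|-1\big|-\tfrac12,\qquad H_{\ga'}=|p|-12s(1-s).\]
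Then $\si_0(\pm\ga)=\frac32$ and $\si_0(\pm\ga')=2$, so $\NN=\emptyset$ and $\A=\QQ=\DD=\VV$. The traces $(0,\frac12)$, $(\frac12,0)$ and $(0,0)$ extend to unique solutions. On $\ga$ these are
\[\tfrac12s,\qquad\tfrac12(1-s),\qquad\tfrac12\big|s-\tfrac12\big|-\tfrac14.\]
The third trace is the minimum of the first two, but the third solution is not the minimum of the first two. So no formula $\min_{y\in\A}(g(y)+S(y,x))$ can hold, whatever the kernel $S$.
\end{Example}

\begin{Example}[Condition (A2) is needed]\label{ex2}
Let $H_\ga=p^2(p^2-2)$ and $H_{\ga'}=|p|$. The critical subsolutions are the functions which are constant on $\ga'$ and have $|u'|\leq\sqrt2$ on $\ga$. Let $h$ vanish on $\ga'$ and equal $\sqrt2\min\{s,1-s\}$ on $\ga$. The slope of a solution on $\ga$ takes values in $\{0,\pm\sqrt2\}$, and is nonincreasing by Lemma \ref{barrier}. So, up to constants, the solutions are the functions $\min\{h,\lambda\}$ with $\lambda\geq0$.

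On any uniqueness set, $h$ is not constant. The trace of the subsolution $-h$ on such a set is therefore not the trace of a solution.

Here $\A=\Gamma$, since $\ga'$ consists of equilibria and each interior point of $\ga$ is a contact set of the zero solution. Thus critical subsolutions need not have the same derivative on $\A$. The largest subsolution vanishing at $x$ is a solution only for $x$ on $\ga'$, and these points do not form a uniqueness set.
\end{Example}

\begin{Example}[No $C^1$ subsolution]\label{ex3}
Let
\[H_\ga=\min\{|p+1|+s,\ |p-1|+1-s\}-\tfrac12.\]
The function $|s-\frac12|$ is a subsolution at level $0$. Every critical subsolution has $u'\leq-\frac12$ a.e. in $(0,\frac12)$ and $u'\geq\frac12$ a.e. in $(\frac12,1)$. None is differentiable at $\ga(\frac12)\in\QQ\subset\A$.
\end{Example}

\begin{Example}[No subsolution is locally strict in all of $\Gamma\setminus\A$]\label{ex4}
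Let
\[H_\ga(s,p)=\inf_{n\geq1}\Big(|p+2^{-n}|-2^{-n-2}\big(s-\tfrac1n\big)^+\Big).\]
This function is Lipschitz and coercive, and equals $p$ for $p\geq0$. So constants are subsolutions at level $0$, and all critical subsolutions are nonincreasing.

If $s>0$ and $p<0$, the staircase with the single height $-2^{-n}$, for large $n$, gives $G((s,p),z_1)<0$. By Theorem \ref{twopoint} ii), the critical solutions are the constants. All their contact sets contain $\ga(0)$, and the subsolution $-s/2$ gives exactly this point. Hence $\A=\{\ga(0)\}$.

Set $r_n=-\frac7{10}2^{-n}$. Then $H_\ga(\cdot,r_n)>0$, and $H_\ga(s,p)\geq0$ for $s\leq\frac1n$, $p\leq r_n$. A subsolution which is strict somewhere has $u'(t)<r_n$ for some $t$ and some $n>1/t$. By Lemma \ref{barrier}, $u'\leq r_n$ a.e. in $(0,t)$. So $u$ is nowhere strict in $\ga((0,\frac1n))$.
\end{Example}

\begin{Example}[Arbitrary exceptional levels]\label{ex5}
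Given a countable set $\{\lambda_n\}\subset(0,+\infty)$, define
\[\ell(a)=a+\sum_{\lambda_n\leq a}2^{-n},\qquad H_\ga(p)=\min\{a\geq0\mid\ell(a)\geq|p|\}.\]
Then $H_\ga$ is coercive, and it is continuous because $\ell$ is strictly increasing. For $a\geq0$ the subsolutions are the functions with $|u'|\leq\ell(a)$. Hence
\[T^a_Kg(\ga(s))=\min_{\ga(t)\in K}\big(g(\ga(t))+\ell(a)|s-t|\big),\]
and the exceptional levels are exactly the $\lambda_n$.
\end{Example}

\section{Summary of the Main Results}\label{summary}

\noindent{\bf Main Theorem.} {\it Let $\Gamma$ be a finite connected network, possibly with loops and multiple arcs. Assume only that the Hamiltonians $H_\ga$ are continuous and coercive. Below, $K$ is a nonempty closed subset of $\Gamma$.

\begin{itemize}
\item[I.] {\sc Global Solutions:}
\begin{itemize}
\item[(i)] {\sc (Existence)} The value $c$ in \eqref{c} is the only one for which $\HN(x,Du)=c$ has global solutions. They are Lipschitz, and their traces on $\VV$ are exactly the solutions of $(\DD Fc)$.

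\item[(ii)] {\sc (Aubry set and comparison)} The Aubry set is nonempty and closed, and $\NN\cup\QQ\subset\A\subset\NN\cup\DD$. A critical subsolution which lies below a critical supersolution on $\A$ does so on $\Gamma$.

\item[(iii)] {\sc (Uniqueness and Hopf--Lax formula)} Let $K\supset\A$. A function $g\in C(K)$ extends to a critical solution if and only if it satisfies {\rm(A1)} and {\rm(A2)}. The extension is unique, and it is
\[u(x)=\max_{\mu\in M_c(x)}\ \min_{y\in K}\big(g(y)+S_c(y,\mu)\big).\]

\item[(iv)] {\sc (Range of the formula)} For arbitrary $K$, this formula recovers a critical solution from its trace if and only if $K$ meets all the static classes of that solution.
\end{itemize}

\item[II.] {\sc Subsolutions:}
\begin{itemize}
\item[(i)] {\sc (Maximal subsolutions)} For $a\geq c$ and $g\in C(K)$, formula \eqref{T} gives the largest subsolution not exceeding $g$ on $K$. It is a solution in $\Gamma\setminus K$, and it equals $g$ on $K$ if and only if {\rm(A1)} holds.

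\item[(ii)] {\sc (Rigidity)} Two critical subsolutions differ by a constant on each arc of $\NN$. If the largest critical subsolution vanishing at $y$ is a global solution, then $y\in\A$.

\item[(iii)] {\sc (Strict subsolutions)} Every compact subset of $\Gamma\setminus\A$ has a neighborhood in which some critical subsolution is strict.

\item[(iv)] {\sc (Supercritical uniqueness)} The Dirichlet problem at a level $a>c$ is uniquely solvable, for all $K$ and all data satisfying {\rm(A1)}, if and only if $a$ is not exceptional. The solution is then \eqref{T}. There are at most countably many exceptional levels.
\end{itemize}

\item[III.] {\sc Sharpness:} In general, the formula in {\rm I(iii)} cannot be replaced by one with a minimum alone, and {\rm(A1)} is not sufficient on any uniqueness set. The last implication in {\rm II(ii)} cannot be reversed, and its first assertion does not extend to $\A$. There may be no critical subsolution of class $C^1$ in $\Gamma\setminus\VV$, and none which is locally strict in all of $\Gamma\setminus\A$. Any countable set of supercritical levels can be the exceptional set.
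\end{itemize}}

\begin{proof}\hfill
\begin{itemize}
\item[I.] (i) follows from Theorem \ref{critical}, Proposition \ref{bridge} and Lemma \ref{basic}. (ii) follows from Lemma \ref{contact} and Theorems \ref{comparison} ii) and \ref{location}. (iii) is Theorem \ref{classify}. (iv) is Theorem \ref{comparison} i).
\item[II.] The four items are Theorem \ref{HL}, Proposition \ref{lower}, Theorem \ref{strict} and Theorem \ref{super}.
\item[III.] This is shown by Examples \ref{ex1}--\ref{ex5}.\qedhere
\end{itemize}
\end{proof}

\appendix
\section{}\label{proofs}

\begin{proof}[Proof of Lemma \ref{basic}]
Inside the arcs, i) and iii) are the classical Lipschitz estimate, stability results and bump construction of Perron's method; see \cite{BCD,I}. Subsolutions satisfy no condition at the vertices other than continuity. For the stability of supersolutions at a vertex, pass to a subsequence for which the state constraint holds on the same arc, and use the usual argument on $(0,1]$. Item ii) holds because a test function for $w$ from below is one for $v$.

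For iii) at a vertex $x$, each arc ending at $x$ has a constrained subtangent $\varphi_\ga$ with $H_\ga(1,\varphi_\ga'(1))<a$. Subtracting $(1-s)^2$, we make the contact strict. Choose $\eta<\frac12$ so small that on $[1-\eta,1)$ we have $\ga(s)\in U$, $H_\ga(s,\varphi_\ga')<a$ and $\varphi_\ga<u\circ\ga$, for all these arcs. On $[1-\eta,1]$ replace $u\circ\ga$ by $\max\{u\circ\ga,\varphi_\ga+\varepsilon\}$, with the same small $\varepsilon>0$ for every arc.

For iv), let $w$ be the largest subsolution below the supersolution $v$. Use ii) where $w=v$, and iii) where $w<v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Gprop}]
We start with ii). The upper bounds come from staircases with a single height between $p$ and $q$. Now take any staircase from $z$ to $z'$.

If $q\leq r\leq p$, let $i\leq n$ be the largest index with $p_i\geq r$. Then $r\in[p_{i+1},p_i]$. So the staircase reaches every height in $[q,p]$, which gives the first lower bound.

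If $p\leq q$, the staircase reaches the height $p$ when $p_1<p$, the height $q$ when $p_1>q$, and the height $p_1\in[p,q]$ otherwise. This gives the second lower bound.

i) Increasing $p$ or decreasing $q$ only enlarges a staircase, which gives monotonicity. By ii), $G$ is bounded below by $\min_{r\geq p}H_*(r)$ and by $\min_{r\leq q}H_*(r)$. This gives the limits.

For continuity, restrict to $p\leq L$ and $q\geq-L$, with $L>0$. Then $G\leq b:=\max_{[0,1]\times[-L,L]}H$. Choose $L'>L$ with $H>b+1$ for $|r|\geq L'$. Only staircases of cost at most $b+1$ matter, and these lie in the strip $|r|<L'$. So $G$ does not change if $p,q$ are replaced by $\max\{p,-L'\}$ and $\min\{q,L'\}$.

If now $s,t,p,q$ are changed by at most $\de$, move the nodes affinely and keep the heights $p_1,\dots,p_n$. Each point of the new staircase is within $\de$, in both coordinates, of a point of the old one. We conclude by the uniform continuity of $H$ on compact sets.

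iii) Set $F_1(r)=G(z,(\tau,r))$ and $F_2(r)=G((\tau,r),z')$. A staircase from $z$ to $z'$ can be cut at $\tau$, taking for $r$ its height just to the left of $\tau$. Conversely, two staircases meeting at $(\tau,r)$ can be joined. If their heights next to $\tau$ are $p'$ and $p''$, the new vertical segment $[p'',p']$ is contained in $[r,p']\cup[p'',r]$. Hence
\[G(z,z')=\inf_r\max\{F_1(r),F_2(r)\}.\]
By i), $F_1$ is continuous and nonincreasing, and tends to $+\infty$ at $-\infty$. Likewise $F_2$ is continuous and nondecreasing, and tends to $+\infty$ at $+\infty$. So the two graphs cross, and the common value there is the infimum above. For any other $r$, this value lies between $F_1(r)$ and $F_2(r)$.
\end{proof}

\end{document}
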